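\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nolabel}{Theorem {\ref{result}}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The decomposition for Brauer Severi schemes]
{A short proof of the semiorthogonal decomposition for Brauer Severi schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
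Bernardara's decomposition of the category of perfect complexes on a Brauer
Severi scheme is given a short proof, valid over any base scheme. It rests on
an adjunction between categories of sheaves and on the partition of $\PP^r$
into a hyperplane and an affine space.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a direct proof of Bernardara's theorem \cite{Ber} on perfect
complexes over a Brauer Severi scheme.

The model is the case of a projective bundle $f:X\to S$ of relative dimension
$r$. Extending Beilinson's theorem on $\PP^r$ \cite{Bei}, Orlov showed that the
functors $A\mapsto f^*A\otimes\cO(k)$, for $0\le k\le r$, cut the derived
category of $X$ into $r+1$ copies of that of $S$ \cite[Theorem 2.6]{Orl}; see
also \cite{Tho}. If $f$ is only a Brauer Severi scheme, $\cO(1)$ exists
locally, and a class $\alpha\in H^2(S,\Gm)$ prevents it from gluing. Write
$\D(X)$ for the perfect complexes on $X$ and $\D(S,\alpha^w)$ for the
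$\alpha^w$-twisted perfect complexes on $S$.

\begin{nolabel}
Let $S$ be any scheme. For each $k\in\ZZ$, the category $\D(S,\alpha^{-k})$ is
equivalent to an admissible full subcategory $\D(S,X)_k$ of $\D(X)$. For each
$m\in\ZZ$, the sequence
$$(\D(S,X)_m,\ldots,\D(S,X)_{m+r})$$
is a semiorthogonal decomposition of $\D(X)$.
\end{nolabel}

The main theorem of \cite{Ber} is the case where $m=0$ and $S$ is locally
noetherian. Its proof uses the calculus of derived functors for twisted sheaves
and a Koszul resolution of the diagonal of $X\times_SX$. The simplest later
proof that we know is by Bergh and Schn\"urer \cite[Section 6]{BS2}, and it
allows $S$ to be an algebraic stack; see \cite[Theorem 3.1]{BM} for a similar
result. It is a short deduction from two substantial theorems: the weight
decomposition of the derived category of a gerbe, and Orlov's theorem over
stacks, obtained in \cite{BS1} by conservative descent. Antieau and Elmanto
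\cite[Theorem 5.3]{AE} descend Beilinson's decomposition by means of stable
$\infty$-categories. Over smooth varieties, Ananyevskiy and Samokhin \cite{AS}
treat twisted flag varieties in general, through representations of parabolic
groups.

The proof below does not assume the theorem of Beilinson or of Orlov. It needs
no resolution of the diagonal, no derived category of a stack and no descent
theorem for decompositions. Two observations replace them. First, the
embeddings are exact functors on sheaves, and their right adjoints are defined
on \emph{untwisted} sheaves, so no twisted sheaf ever has to be resolved.
Second, suppose that $r+1$ consecutive twists of a complex on $\PP^r$ have no
cohomology. Then the same holds for $r$ consecutive twists on a hyperplane. By
induction the complex vanishes there, so it comes from the affine complement,
where a complex without cohomology is zero.

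Several ideas are borrowed. The embeddings are those of \cite{Ber}, which were
inspired by \cite{Yos}. Lemma \ref{formal} is the standard argument by
successive cones \cite{Bon}, and checking its hypotheses locally is the
principle behind \cite{BS1}. The statement of Lemma \ref{key} is well known
\cite[Tag 0A9V]{St}; it is usually deduced from the Koszul complex of the
coordinates and the ampleness of $\cO(1)$. Induction on hyperplanes recalls
Mumford's treatment of regularity \cite[Lecture 14]{Mum}, and Kuznetsov
\cite{Kuz} proves fullness of exceptional collections by restricting to a
covering family of subvarieties. Here a single hyperplane is enough, over any
ring, because of the simplest case of a localization argument used in
\cite{BV}. Our contribution is the short route obtained by combining these
ideas.

Section \ref{twisted} fixes the meaning of twisted sheaves, and section
\ref{functors} constructs the adjoint functors. Section \ref{sod} contains the
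criterion for a semiorthogonal decomposition. The theorem is proved in section
\ref{main}, which ends with an example.

\begin{notation}
$f:X\to S$ is a Brauer Severi scheme of relative dimension $r$: \'etale locally
on $S$, it is isomorphic to $\PP^r$ (see \cite[\S 8]{Gro} for the
characterization by fibres). For $U$ \'etale over $S$ we put
$X_U=X\times_SU$, and we keep the letter $f$ for the projection $X_U\to U$.

A sheaf on a scheme $Y$ is an $\cO_Y$-module on the small \'etale site, and
$\Mod(Y)$ is the category of these. In its derived category, $\Dqc(Y)$ consists
of the complexes with quasi-coherent cohomology and $\D(Y)$ of the perfect
complexes. The Zariski topology gives the same two categories, and the same
derived direct images along quasi-compact separated morphisms
\cite[Tags 071Q, 08HG, 08GH]{St}.
\end{notation}

\section{Twisted sheaves}\label{twisted}

This section only recalls definitions, in a form that is valid over any base.

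A \emph{chart} is a pair $(U,L)$, with $U$ \'etale over $S$ and $L$ a line
bundle on $X_U$, such that $(X_U,L)$ is isomorphic to $(\PP^r_U,\cO(1))$
\'etale locally on $U$. It is \emph{standard} if $U$ is affine and such an
isomorphism exists over $U$ itself. A morphism $(U',L')\to(U,L)$ is an
$S$-morphism $U'\to U$ with an isomorphism $L|_{X_{U'}}\to L'$. Standard charts
cover $S$, and they cover every chart. Since automorphisms of $\PP^r_U$ are
linear locally on $U$, and since $f_*\cO_X=\cO_S$, we have:
\begin{itemize}
\item[$(*)$] Two charts over the same $U$ are isomorphic locally on $U$, and
an isomorphism between them is unique up to a unit of $\cO_U$.
\end{itemize}
In other words the charts form a $\Gm$-gerbe. Its class is the Brauer class
$\alpha$ of $X$ \cite[V.4.8]{Gir}, and twisted sheaves are defined as usual
\cite[\S 2.1]{Lie}.

\begin{definition}
Let $w\in\ZZ$. An \emph{$\alpha^w$-twisted sheaf} $A$ assigns a sheaf $A_L$ on
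$U$ to each chart $(U,L)$, and an isomorphism $A_L|_{U'}\to A_{L'}$ to each
morphism of charts, compatibly with composition, in such a way that the
automorphism $\lambda\in\Gamma(U,\Gm)$ of $L$ acts on $A_L$ as $\lambda^w$.
\end{definition}

These sheaves form an abelian category $\Mod(S,\alpha^w)$, in which kernels and
cokernels are taken chart by chart. In its derived category, $\D(S,\alpha^w)$
is the full subcategory of the $A$ such that every $A_L$ is perfect. Whether a
complex is perfect or zero, and whether a morphism is invertible, can be tested
on standard charts.

\begin{remark}
In \cite{Ber} and \cite{Cal} twisted sheaves are described by cocycles. The
setting of \cite{Ber} amounts to a chart $(U,L)$ covering $S$, with an
isomorphism $\theta$ between the two pull-backs of $L$ over $U\times_SU$. Then
$\theta_{23}\theta_{12}=a\,\theta_{13}$ for a \v{C}ech cocycle $a$ representing
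$\alpha$, and $A\mapsto(A_L,A_\theta)$ identifies $\Mod(S,\alpha^w)$ with the
sheaves twisted by the cocycle $a^w$ \cite[\S 2.1]{Lie}. The signs agree: in
both descriptions the bundle $E$ given by $E_L=f_*L$ is $\alpha$-twisted.
\end{remark}

\section{Derived categories and functors}\label{functors}

Besides general homological algebra, we use three standard facts, all about
untwisted sheaves. Let $R$ be a ring, $U=\Spec R$, and $f:\PP^r_U\to U$ the
projection.
\begin{itemize}
\item[(F1)] $R\Gamma$ is an equivalence from $\Dqc(U)$ to the derived category
of $R$-modules \cite[Tag 06Z0]{St}.
\item[(F2)] For $B\in\Dqc(U)$, the unit $B\to Rf_*f^*B$ is invertible, and
$Rf_*(f^*B\otimes\cO(-d))=0$ for $1\le d\le r$. This is the cohomology of
$\cO(-d)$ together with the projection formula \cite[Tags 01XT, 08EU]{St}.
\item[(F3)] $Rf_*$ preserves perfect complexes \cite[Tag 0B91]{St}.
\end{itemize}

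For $k\in\ZZ$, define functors
$\Phi_k:\Mod(S,\alpha^{-k})\rightleftarrows\Mod(X):\psi_k$ by
$$(\Phi_kA)|_{X_U}=f^*A_L\otimes L^{k},\qquad
(\psi_kF)_L=f_*(F|_{X_U}\otimes L^{-k}).$$
A unit $\lambda$ acts on $L^{-k}$ as $\lambda^{-k}$, so the second formula
gives an $\alpha^{-k}$-twisted sheaf. On $f^*A_L\otimes L^k$ it acts as
$\lambda^{-k}\lambda^k=1$. By $(*)$, the sheaves that the first formula
attaches to two charts are therefore identified locally on the overlap,
independently of any choice. This independence makes the identifications patch
and satisfy the cocycle condition, so they define a sheaf $\Phi_kA$ on $X$.

As $f$ is flat, $\Phi_k$ is exact and passes to derived categories. Let
$\Psi_k$ be the right derived functor of $\psi_k$, computed with K-injective
resolutions on $X$ \cite[Tag 079P]{St}.

\begin{lemma}\label{adjoint}
These functors restrict to an adjoint pair
$$\Phi_k:\D(S,\alpha^{-k})\rightleftarrows\D(X):\Psi_k .$$
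On each chart,
\begin{equation}\label{psi}
(\Psi_kF)_L=Rf_*(F|_{X_U}\otimes L^{-k}),
\end{equation}
and the unit and counit are those of the ordinary adjunction between
$f^*(-)\otimes L^k$ and $Rf_*(-\otimes L^{-k})$.
\end{lemma}

\begin{proof}
A morphism of sheaves $\Phi_kA\to F$ is a compatible family of morphisms
$f^*A_L\otimes L^k\to F|_{X_U}$, or equivalently of morphisms
$A_L\to(\psi_kF)_L$. Thus $\psi_k$ is right adjoint to the exact functor
$\Phi_k$, and so it preserves K-injective complexes. For a complex $A$ and a
K-injective complex $I$, the equality
$$\Hom(\Phi_kA,I)=\Hom(A,\psi_kI)$$
of homotopy classes is then also an equality of morphisms in the derived
categories. The complex $I|_{X_U}\otimes L^{-k}$ is again K-injective
\cite[Tag 08FI]{St}. Hence on a chart this construction is the ordinary derived
adjunction, which gives \eqref{psi} and the last assertion. Finally, $\Phi_k$
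preserves perfect complexes by its definition, and $\Psi_k$ does by \eqref{psi}
and (F3).
\end{proof}

\section{Semiorthogonal decompositions}\label{sod}

\begin{definition}
A full triangulated subcategory of a triangulated category $\T$ is
\emph{admissible} if its inclusion has both adjoints (only the right one is
required in \cite{Ber}). A sequence $(\D_0,\ldots,\D_r)$ of full triangulated
subcategories is a \emph{semiorthogonal decomposition} of $\T$ if
$\Hom(\D_j,\D_k)=0$ for $j>k$ and every object of $\T$ is obtained from objects
of the $\D_k$ by finitely many shifts and cones.
\end{definition}

\begin{lemma}\label{formal}
Let $\Phi_k:\T_k\to\T$, for $0\le k\le r$, be exact functors of triangulated
categories, with exact right adjoints $\Psi_k$. Suppose that
\begin{itemize}
\item[(a)] each unit $\mathrm{id}\to\Psi_k\Phi_k$ is invertible;
\item[(b)] $\Psi_j\Phi_k=0$ for $j>k$;
\item[(c)] an object killed by all the $\Psi_k$ is zero.
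\end{itemize}
Then the $\Phi_k$ are fully faithful, their essential images $\D_k$ form a
semiorthogonal decomposition of $\T$, and $\D_0$ is admissible.
\end{lemma}

\begin{proof}
By adjunction, (a) gives full faithfulness and (b) gives $\Hom(\D_j,\D_k)=0$
for $j>k$. Given $F\in\T$, put $F_{r+1}=F$ and, for $k=r,\ldots,0$, complete
the counit to a distinguished triangle
\begin{equation}\label{cones}
\Phi_k\Psi_kF_{k+1}\longrightarrow F_{k+1}\longrightarrow F_k .
\end{equation}
We claim that $\Psi_jF_k=0$ for $k\le j\le r$. For $j=k$, the functor $\Psi_k$
makes the first arrow invertible, by (a). For $j>k$, the functor $\Psi_j$ kills
the first term by (b), and the second by descending induction on $k$. So
$F_0=0$ by (c), and the triangles \eqref{cones} build $F$ from objects of the
$\D_k$.

The inclusion of $\D_0$ has the right adjoint $\Phi_0\Psi_0$. It also has the
left adjoint $F\mapsto F_1$: we have $F_1\in\D_0$ since $F_0=0$, and the
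triangles with $k\ge1$ give $\Hom(F_1,G)=\Hom(F,G)$ for $G\in\D_0$.
\end{proof}

\section{The main Theorem}\label{main}

\begin{theorem}\label{result}
Let $S$ be any scheme. For each $k\in\ZZ$, the category $\D(S,\alpha^{-k})$ is
equivalent to an admissible full subcategory $\D(S,X)_k$ of $\D(X)$. For each
$m\in\ZZ$, the sequence
$$\sigma_m=(\D(S,X)_m,\ldots,\D(S,X)_{m+r})$$
is a semiorthogonal decomposition of $\D(X)$.
\end{theorem}

We apply Lemma \ref{formal} to the functors of Lemma \ref{adjoint}. Conditions
(a) and (b) are checked in the first part below, and (c) in the second.

\subsection{The subcategories $\D(S,X)_k$}

\begin{definition}
$\D(S,X)_k$ is the essential image of $\Phi_k:\D(S,\alpha^{-k})\to\D(X)$.
\end{definition}

\begin{lemma}\label{ab}
The unit $\mathrm{id}\to\Psi_k\Phi_k$ is invertible, and $\Psi_j\Phi_k=0$ for
$1\le j-k\le r$.
\end{lemma}

\begin{proof}
By Lemma \ref{adjoint},
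$(\Psi_j\Phi_kA)_L=Rf_*(f^*A_L\otimes L^{k-j})$, and for $j=k$ the unit is the
usual one. On a standard chart, both assertions are (F2).
\end{proof}

\begin{remark}
These are the subcategories of \cite{Ber}, defined there by the condition that
$F|_{X_U}\cong f^*B\otimes L^k$, with $B\in\D(U)$, on a chart covering $S$.
Objects of $\D(S,X)_k$ satisfy it by construction. Conversely, by (F2) it makes
the counit $\Phi_k\Psi_kF\to F$ invertible on $X_U$, hence on $X$.
\end{remark}

\subsection{$\sigma_m$ is a semiorthogonal decomposition}

\begin{lemma}\label{key}
Let $R$ be a ring, $P=\PP^r_R$ and $F\in\Dqc(P)$. If $R\Gamma(P,F(-k))=0$ for
$0\le k\le r$, then $F=0$.
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ is (F1). For $r>0$, let $i:H\to P$ be
the hyperplane $x_0=0$, let $j:V\to P$ be its affine complement, and put
$G=Li^*F$. Tensoring $F$ with $0\to\cO(-1)\to\cO\to i_*\cO_H\to0$ gives a
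distinguished triangle
$$F(-1)\xrightarrow{\ x_0\ }F\longrightarrow i_*G .$$
Its twists show that $R\Gamma(H,G(-k))=0$ for $0\le k\le r-1$. By induction
$G=0$, so the first arrow is invertible.

It follows that $F\to Rj_*j^*F$ is invertible. Indeed, on the affine open set
$x_n\ne0$ the complex $F$ is given by a complex of modules $M$, and this map is
$M\to M[1/t]$ with $t=x_0/x_n$. We have just seen that $t$ acts bijectively on
the cohomology of $M$.

Therefore $R\Gamma(V,j^*F)=R\Gamma(P,F)=0$. Since $V$ is affine, $j^*F=0$ by
(F1), and so $F\cong Rj_*j^*F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result}]
The functors $\Phi_m,\ldots,\Phi_{m+r}$ satisfy (a) and (b) by Lemma \ref{ab}.
For (c), suppose that $\Psi_kF=0$ for $m\le k\le m+r$. On a standard chart,
\eqref{psi} gives $R\Gamma(X_U,F|_{X_U}\otimes L^{-k})=0$ for these $k$. Lemma
\ref{key}, applied to $F|_{X_U}\otimes L^{-m}$, shows that $F|_{X_U}=0$. Such
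$X_U$ cover $X$, so $F=0$.

By Lemma \ref{formal}, $\sigma_m$ is a semiorthogonal decomposition, and
$\Phi_m$ is an equivalence onto its first term, which is admissible. As $m$ is
arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Perfectness played no role, except that $\Phi_k$ and $\Psi_k$ preserve it. The
same proof therefore decomposes $\Dqc(X)$, the category of bounded perfect
complexes and, for $S$ locally noetherian, the category of complexes with
bounded coherent cohomology. Compare \cite[Section 6]{BS2}.
\end{remark}

\subsection{An example}

Let $r\ge1$, and let us compute the triangles \eqref{cones} for the tangent
bundle $F=T_{X/S}$, with $m=0$. Recall the $\alpha$-twisted bundle $E$ given by
$E_L=f_*L$. The Euler sequences of the charts glue to an exact sequence
$$0\longrightarrow\cO_X\longrightarrow\Phi_1(E^\vee)\longrightarrow
T_{X/S}\longrightarrow0 .$$
As $\cO_X=\Phi_0(\cO_S)$, Lemma \ref{ab} gives $\Psi_kF=0$ for $2\le k\le r$
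and $\Psi_1F=E^\vee$. Thus $F_2=F$, the next cone is $F_1=\cO_X[1]$, and
$F_0=0$. The tangent bundle has two nonzero components, namely
$E^\vee\in\D(S,\alpha^{-1})$ and $\cO_S[1]\in\D(S)$.

\begin{thebibliography}{Mum}

\bibitem[AS]{AS} A. Ananyevskiy, A. Samokhin, \emph{Semiorthogonal
decompositions for families of twisted flag varieties}, arXiv:2609.05203.

\bibitem[AE]{AE} B. Antieau, E. Elmanto, \emph{Descent for semiorthogonal
decompositions}, Adv. Math. 380 (2021); arXiv:1912.08970.

\bibitem[Bei]{Bei} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems
of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem[BS1]{BS1} D. Bergh, O. Schn\"urer, \emph{Conservative descent for
semi-orthogonal decompositions}, Adv. Math. 360 (2020); arXiv:1712.06845.

\bibitem[BS2]{BS2} D. Bergh, O. Schn\"urer, \emph{Decompositions of derived
categories of gerbes and of families of Brauer--Severi varieties}, Doc. Math.
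26 (2021), 1465--1500; arXiv:1901.08945.

\bibitem[Ber]{Ber} M. Bernardara, \emph{A semiorthogonal decomposition for
Brauer--Severi schemes}, Math. Nachr. 282 (2009), 1406--1413. We refer to the
2005 version, arXiv:math/0511497.

\bibitem[Bon]{Bon} A. Bondal, \emph{Representations of associative algebras and
coherent sheaves}, Math. USSR Izv. 34 (1990), 23--42.

\bibitem[BV]{BV} A. Bondal, M. Van den Bergh, \emph{Generators and
representability of functors in commutative and noncommutative geometry},
Mosc. Math. J. 3 (2003), 1--36.

\bibitem[BM]{BM} M. Brown, T. Moulinos, \emph{Topological K-theory of twisted
equivariant perfect complexes}, preprint version, 2019.

\bibitem[Cal]{Cal} A. C\u{a}ld\u{a}raru, \emph{Derived categories of twisted
sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.

\bibitem[Gir]{Gir} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer,
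1971.

\bibitem[Gro]{Gro} A. Grothendieck, \emph{Le groupe de Brauer I}, in: Dix
expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Kuz]{Kuz} A. Kuznetsov, \emph{Exceptional collections for
Grassmannians of isotropic lines}, Proc. London Math. Soc. 97 (2008), 155--182;
arXiv:math/0512013.

\bibitem[Lie]{Lie} M. Lieblich, \emph{Moduli of twisted sheaves}, Duke Math. J.
138 (2007), 23--118.

\bibitem[Mum]{Mum} D. Mumford, \emph{Lectures on curves on an algebraic
surface}, Princeton University Press, 1966.

\bibitem[Orl]{Orl} D. Orlov, \emph{Projective bundles, monoidal
transformations, and derived categories of coherent sheaves}, Russian Acad.
Sci. Izv. Math. 41 (1993), 133--141.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\bibitem[Tho]{Tho} R. Thomason, \emph{Les K-groupes d'un fibr\'e projectif},
in: Algebraic K-theory and algebraic topology, Kluwer, 1993, 243--248.

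\bibitem[Yos]{Yos} K. Yoshioka, \emph{Moduli spaces of twisted sheaves on a
projective variety}, Adv. Stud. Pure Math. 45 (2006), 1--30.

\end{thebibliography}

\end{document}
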